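\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{Groups of type $L_2(q)$ acting on polytopes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent
We give a short proof of the theorem of Leemans and Schulte that Gr\"unbaum's
11-cell and Coxeter's 57-cell are the only regular polytopes of rank $4$ with a
group $L_2(q)$ as automorphism group. It rests on one trace identity and one
count of fixed points, and needs neither the classification of the subgroups of
$L_2(q)$ nor a computer.
\end{abstract}

\section{Introduction}
\label{intro}

In this paper we show by elementary means that only two of the groups $L_2(q)$
are automorphism groups of abstract regular polytopes of rank greater than $3$.

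Ranks above $4$ were excluded by Leemans \& Vauthier~\cite{LV}, and rank $4$ was
settled by Leemans \& Schulte~\cite{LS07}. The proof in~\cite{LS07} starts from
Dickson's list of the subgroups of $L_2(q)$, including the number of subgroups
of each kind (see~\cite{Dic}). A study of intersections of subfield subgroups
leaves $S_4$ and $A_5$ as the candidates for the facet and vertex-figure groups.
The polyhedra with these groups are then combined into ten finitely presented
groups, which are identified by computation. The sequel~\cite{LS09} on
$PGL_2(q)$ shortens the treatment of subfield subgroups, but keeps the subgroup
counts and the table of ten groups. Connor, Jambor \& Leemans~\cite{CJL}
classify the C-groups of rank $4$ for $L_2(q)$ and $PGL_2(q)$ with arbitrary
diagrams, with the help of Jambor's $L_2$-quotient algorithm~\cite{Jam}, which
computes with traces.

Our purpose is to prove the results of \cite{LS07} and \cite{LV} on this
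question directly.

\begin{theorem}\label{main}
Let $\cal P$ be a regular polytope of rank $n\geq 4$ with automorphism group
$L_2(q)$. Then $n=4$, and either $q=11$ and $\cal P$ is the $11$-cell, or $q=19$
and $\cal P$ is the $57$-cell.
\end{theorem}

We regard the generators $\rho_0,\ldots,\rho_3$ as half-turns of a
$3$-dimensional space. The axis of $\rho_3$ must be the common perpendicular of
the axes of $\rho_0$ and $\rho_1$, so the whole group is defined over the same
field as the facet group. This observation replaces the study of subfield
subgroups. The same coordinates give an identity between three traces, which
replaces the ten presentations and produces the primes $11$ and $19$.

The tools themselves are familiar. Orthogonal geometry in dimension $3$ was
applied to string C-groups by Brooksbank \& Vicinsky~\cite{BV}. Our identity is
the analogue in characteristic $p$ of the condition
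$\sin\frac{\pi}{t}\sin\frac{\pi}{s}=\cos\frac{\pi}{l}$ for a Euclidean honeycomb
$\{t,l,s\}$ (see~\cite{CoxRP}). Accordingly, $11$ and $19$ also arise from the
discriminants of the Coxeter groups $[3,5,3]$ and $[5,3,5]$ in the modular
constructions of Monson \& Schulte~\cite{MoS}. The sources of the count of fixed
points are given in Section~\ref{orders}.

\section{Preliminaries}
\label{prelim}

A {\em string C-group\/} of rank $n$ is a group $G$ with a generating sequence
of distinct involutions $\rho_0,\ldots,\rho_{n-1}$, such that $\rho_i$ and
$\rho_j$ commute when $|i-j|\geq 2$, and such that the {\em intersection
property\/}
\[ \langle \rho_i \mid i\in I\rangle \cap \langle \rho_i \mid i\in J\rangle
   = \langle \rho_i \mid i\in I\cap J\rangle \]
holds for all sets of indices $I,J$. Up to isomorphism, regular $n$-polytopes
correspond bijectively, through their automorphism groups, to string C-groups of
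rank $n$ (see McMullen \& Schulte~\cite[Section 2E]{MS}). Reversing the sequence
of generators gives the {\em dual\/} string C-group. We write
$G_i=\langle\rho_j\mid j\neq i\rangle$.

Let $p$ be a prime and let $F$ be the algebraic closure of $\F_p$. The group
$PGL_2(F)$ acts on the projective line $F\cup\{\infty\}$. An element $g\neq 1$
either has one fixed point and is conjugate to $z\mapsto z+1$, of order $p$, or
has two fixed points and is conjugate to some $z\mapsto\zeta z$, of order prime
to $p$. Putting $\zeta=1$ in the first case, we have
\[ \theta(g):=\frac{(\tr g)^2}{\det g}=\zeta+2+\zeta^{-1}, \]
whichever matrix is used to represent $g$. If $g$ has order $k$, then $\zeta$ is
a root of the $k$-th cyclotomic polynomial, even when $k=p$. With
$f(X):=X^2-3X+1$, this gives
\begin{equation}\label{values}
\theta(g)=1,\quad \theta(g)=2,\quad f(\theta(g))=0
\qquad\mbox{for $g$ of order $3$, $4$, $5$, respectively.}
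\end{equation}

Now let $p$ be odd. The $2\times 2$ matrices of trace $0$ over $F$ form a
$3$-dimensional space $V$, with the non-degenerate symmetric bilinear form
$(v,w)=\tr(vw)$. The group $PGL_2(F)$ acts faithfully on $V$ by conjugation and
preserves this form. Its involutions are precisely the elements represented by
matrices $v\in V$ with $(v,v)=-2\det v\neq 0$. We call the line $Fv$ the
{\em axis\/} of the involution. Since $vw+wv$ is the scalar $(v,w)$, the
involution acts as the half-turn
\begin{equation}\label{half}
w\mapsto 2\,\frac{(v,w)}{(v,v)}\,v-w .
\end{equation}
For involutions $\rho$ and $\sigma$ with axes $Fv$ and $Fw$ we have
\begin{equation}\label{angle}
\theta(\rho\sigma)=\frac{4\,(v,w)^2}{(v,v)(w,w)} .
\end{equation}
In particular, two distinct involutions commute if and only if their axes are
orthogonal. We also use the standard fact that, for odd $u$, the special
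orthogonal group of a non-degenerate $3$-dimensional space over $\F_u$ has order
$u(u^2-1)$ (see~\cite[Chapter 11]{Tay}).

\section{Element orders in subgroups of $PGL_2(F)$}
\label{orders}

The following lemma is all we need to know about subgroups. It is a weak
consequence of Dickson's theorem, and we prove it directly. The method is the
classical count of poles of a finite rotation group, whose extension to
characteristic $p$ is also known. See Valentini \& Madan~\cite{VM} and
especially Flavell~\cite[Theorems C and D]{Fla}, where the same orbit equation
and divisibility argument appear. We can stop early because we never have to
identify the subgroup.

\begin{lemma}\label{count}
Let $p$ be odd, and let $H$ be a finite subgroup of $PGL_2(F)$ with no orbit of
length $1$ or $2$ on the projective line. Then at least one of the following
holds.
\begin{enumerate}
\item[\rm (a)] The orders of the elements of $H$ all lie in $\{1,2,3,4\}$, or
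all lie in $\{1,2,3,5\}$.
\item[\rm (b)] For some subfield $\F_u$ of $F$ we have $\theta(H)\subseteq\F_u$
and $|H|\geq u(u^2-1)/2$.
\end{enumerate}
\end{lemma}
{\bf Proof:}
Let $N=|H|$. When a point $x$ is moved to $\infty$, its stabilizer in $H$
becomes a group of maps $z\mapsto\lambda z+\mu$. Let $u_x$ be the order of its
group of translations, a power of $p$, and let $m_x$ be the order of its group
of multipliers $\lambda$. The orbit of $x$ has length $n_x=N/(u_xm_x)$, and an
element fixing $x$ is a translation or has order dividing $m_x$. Moreover
$m_x\mid u_x-1$, since the multipliers act freely on the non-trivial
translations.

Count each non-identity element once at each of its fixed points, and twice if
it has only one. This gives $2(N-1)=\sum_x\big((u_xm_x-1)+(u_x-1)\big)$, that
is,
\begin{equation}\label{orbits}
2-\frac{2}{N}=\sum_{\rm orbits}\Big(1+\frac{u_x-2}{u_xm_x}\Big).
\end{equation}
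A regular orbit contributes $0$. Any other orbit contributes at least $1/2$, and
more than $1$ if $u_x>1$.

Suppose first that $u_x=1$ for all $x$. By (\ref{orbits}), there are $r$
non-regular orbits with $1\leq r\leq 3$, and their total length is $(r-2)N+2$.
This exceeds $2$, so $r=3$, and the reciprocals of the three numbers $m_x$ add
up to $1+2/N$. A triple $(2,2,m)$ would give an orbit of length $N/m=2$. The
remaining triples are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, so (a) holds.

Suppose next that $u:=u_x>1$ for some $x$, so that $u\geq 3$. There is then at
most one other non-regular orbit. Choose $y$ in it, or in a regular orbit if
there is none. In either case $u_y=1$, and every element of $H$ has order $p$ or
order dividing $m_x$ or $m_y$. The translations at $x$ act freely on the points
other than $x$, so $n_x=1+ku$ with $k\geq 1$. Now (\ref{orbits}) reads
\[ n_y=(u-2)n_x+2=uj, \qquad\mbox{where } j:=1+k(u-2)\geq u-1. \]
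As $n_y$ divides $N$, it divides $um_xn_y-(u-2)N=2um_x$. Hence
$j\mid 2m_x\mid 2(u-1)$, which leaves two values for $j$.

If $j=2(u-1)$, then $(k-2)(u-2)=1$. Thus $k=u=p=3$, $m_x=2$, $N=60$ and $m_y=5$,
so (a) holds.

If $j=u-1$, then $k=1$ and $N=(u+1)um_x\geq u(u^2-1)/2$. Also $m_x$ divides
$u-1$, and so $m_y=(u+1)m_x/(u-1)$ divides $u+1$. Therefore
$\zeta^u=\zeta^{\pm1}$ for each element of $H$, whence
$\zeta+\zeta^{-1}\in\F_u$ and (b) holds.
\hfill $\Box$

\section{Flag-transitive actions}
\label{acts}

Throughout this section, $G=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ is a finite
subgroup of $PGL_2(F)$ and a string C-group of rank $n\geq 4$, in which no two
consecutive generators commute. The last condition is automatic for $G=L_2(q)$.
Indeed, if it failed, then $G$ would be a non-trivial direct product by the
intersection property, whereas $L_2(q)$ is $S_3$, $A_4$ or simple. Let $t$, $l$,
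$s$ be the orders of $\rho_0\rho_1$, $\rho_1\rho_2$, $\rho_2\rho_3$. Each is at
least $3$.

For $L_2(q)$, the next two lemmas were obtained in \cite{LS07,LV} from Dickson's
list.

\begin{lemma}\label{odd}
The characteristic $p$ is not $2$.
\end{lemma}
{\bf Proof:}
If $p=2$, every involution has a single fixed point, and commuting involutions
share it. Move the fixed point of $\rho_3$ to $\infty$. Then $\rho_0$ and
$\rho_1$ are both translations, so they commute, a contradiction.
\hfill $\Box$

\begin{lemma}\label{perp}
The rank $n$ is $4$, and $t$ and $s$ are odd.
\end{lemma}
{\bf Proof:}
Just one line of $V$ is orthogonal to the axes of both $\rho_0$ and $\rho_1$.
Hence $\rho_3$ is the only involution commuting with $\rho_0$ and $\rho_1$, and
there can be no generator $\rho_4$. If $t$ were even, we would have
$\rho_3=(\rho_0\rho_1)^{t/2}$, against the intersection property. Dually, $s$ is
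odd.
\hfill $\Box$
\medskip

We now write down the generators in terms of
\[ a=\theta(\rho_0\rho_1),\quad b=\theta(\rho_1\rho_2),\quad
   c=\theta(\rho_2\rho_3),\quad d=\theta(\rho_0\rho_2\rho_1). \]
Note that duality interchanges $a$ and $c$ and fixes $b$.

\begin{lemma}\label{form}
\begin{enumerate}
\item[\rm (i)] We have $d\neq 0$, $\;b+d=4-a\neq 0$ and $c=4d/(b+d)$.
Consequently,
\begin{equation}\label{key}
(4-a)(4-c)=4b .
\end{equation}
\item[\rm (ii)] The elements $a,b$ of $F$ determine the string C-group $G$ up to
isomorphism.
\item[\rm (iii)] If $a,b\in\F_u$, then $|G|$ divides $u(u^2-1)$.
\item[\rm (iv)] No line of $V$ is invariant under $G_3$.
\end{enumerate}
\end{lemma}
{\bf Proof:}
The space $V$ is the orthogonal direct sum of the axes of $\rho_0$, $\rho_2$ and
$\rho_0\rho_2$. Choose $v$ on the axis of $\rho_1$ with $(v,v)=4$, and let
$e_1,e_2,e_3$ be its components along these three axes, in this order. Since
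$\rho_1$ commutes with neither $\rho_0$ nor $\rho_2$, we have $e_1,e_2\neq 0$.
Also $e_3\neq 0$, since the axis of $\rho_3$ is orthogonal to $v-e_1=e_2+e_3$
but not to $e_2$. Thus $(v,e_i)=(e_i,e_i)\neq 0$ for each $i$, and (\ref{angle})
gives
\[ (e_1,e_1)=a,\qquad (e_2,e_2)=b,\qquad (e_3,e_3)=d. \]
In particular $d\neq 0$ and $a+b+d=4$. The axes of $\rho_0,\rho_1,\rho_2,\rho_3$
are spanned by
\[ e_1,\qquad e_1+e_2+e_3,\qquad e_2,\qquad w:=de_2-be_3, \]
the last because $w$ is orthogonal to $e_1$ and $v$. Here
$(w,w)=bd(b+d)$ must be non-zero, and $(w,e_2)=bd$. So (\ref{angle}) gives
$c=4d/(b+d)$, and (i) follows.

By (\ref{half}), the matrices of the four generators in the basis $e_1,e_2,e_3$
depend only on $a$ and $b$, which proves (ii). If $a,b\in\F_u$, they lie in the
special orthogonal group of the form $aX^2+bY^2+dZ^2$ over $\F_u$, which
proves~(iii).

Finally, the only lines invariant under both $\rho_0$ and $\rho_2$ are the three
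lines $Fe_i$. None of them contains $v$ or is orthogonal to $v$, so none is
invariant under $\rho_1$.
\hfill $\Box$

\begin{lemma}\label{small}
Each of $G_0$ and $G_3$ satisfies alternative {\rm (a)} of Lemma~\ref{count}.
\end{lemma}
{\bf Proof:}
By duality it is enough to treat $G_3$. An orbit of length $1$ or $2$ on the
projective line could be moved to $\{\infty\}$ or $\{0,\infty\}$. Then $G_3$
would preserve the line of $V$ spanned by
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, contrary to
Lemma~\ref{form}(iv). So Lemma~\ref{count} applies to $G_3$.

Suppose that (b) holds. Then $a,b\in\F_u$, so $G_3$ has index at most $2$ in $G$
by Lemma~\ref{form}(iii). It therefore contains every element of $G$ of odd
order, and in particular $\rho_2\rho_3$. But then $\rho_3\in G_3$, against the
intersection property.
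\hfill $\Box$
\medskip

It remains to substitute the values (\ref{values}) into (\ref{key}).

\begin{theorem}\label{three}
One of the following holds:
\[ \begin{array}{lll}
p=5,  & \{t,l,s\}=\{3,3,3\}, & (a,b)=(1,1);\\
p=11, & \{t,l,s\}=\{3,5,3\}, & (a,b)=(1,5);\\
p=19, & \{t,l,s\}=\{5,3,5\}, & (a,b)=(6,1).
\end{array} \]
\end{theorem}
{\bf Proof:}
Lemmas~\ref{perp} and~\ref{small} give $t,s\in\{3,5\}$ and $l\in\{3,4,5\}$. Thus
each of $a$ and $c$ is $1$ or a root of $f$. Since $f(1)=f(2)=-1$ and $f(3)=1$,
none of $1,2,3$ is a root of $f$ in any characteristic. In particular
$a,c\neq 2$.

Let $l=3$, so that $b=1$ and $(4-a)(4-c)=4$. If $t=3$, then $a=1$ and $3c=8$, so
$9f(c)=64-72+9=1$. Hence $s=3$, $c=1$ and $p=5$. The case $s=3$ is dual. If
$t=s=5$, then $a$ and $c$ are roots of $f$. They are equal, since otherwise
$4=(4-a)(4-c)=f(4)=5$. So $(4-a)^2=4$, and $a\neq 2$ forces $a=6$. As $f(6)=19$,
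we obtain $p=19$.

Let $l=4$. Then $t=s=3$ by Lemma~\ref{small}, and (\ref{key}) becomes $9=8$,
which is impossible.

Let $l=5$, so that the roots of $f$ are $b$ and $3-b$. The element
$\rho_0\rho_2\rho_1$ of $G_3$ is not the identity, and it is not an involution
because $d\neq0$. By Lemma~\ref{small} its order is $3$ or $5$, so
$d\in\{1,b,3-b\}$. Moreover $d\neq b$, since $4d/(b+d)=c\neq 2$. Hence
$4-a=b+d$ equals $b+1$ or $3$, and dually so does $4-c$. By (\ref{key}), $4b$ is
one of $(b+1)^2$, $3(b+1)$ and $9$. The first two give $b=1$ and $b=3$, which
are not roots of $f$. Therefore $a=c=1$, $t=s=3$ and $4b=9$. Now
$0=16f(b)=81-108+16=-11$, so $p=11$ and $b=5$.
\hfill $\Box$

\section{The 11-cell and the 57-cell}
\label{cells}

The $11$-cell of Gr\"unbaum~\cite{Gr} is a regular polytope of type $\{3,5,3\}$
with group $L_2(11)$, and the $57$-cell of Coxeter~\cite{Cox82} is a regular
polytope of type $\{5,3,5\}$ with group $L_2(19)$. We use their existence only
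to put names to the polytopes found above.
\medskip

\noindent
{\bf Proof of Theorem~\ref{main}:}
Apply Section~\ref{acts} to $G=L_2(q)$, where $q$ is a power of $p$. Then $n=4$
by Lemma~\ref{perp}. In each case of Theorem~\ref{three} we have $a,b\in\F_p$,
so $|G|$ divides $p(p^2-1)$ by Lemma~\ref{form}(iii). As $q$ divides $|G|$, it
follows that $q=p$. The first case would make $L_2(5)\cong A_5$ a quotient of
the Coxeter group $[3,3,3]\cong S_5$, which it is not. Hence $q=11$ or $19$. By
Theorem~\ref{three} and Lemma~\ref{form}(ii), each of these primes admits at
most one polytope, so $\cal P$ is the $11$-cell or the $57$-cell, respectively.
\hfill $\Box$
\medskip

The argument also gives the main result of~\cite{LS09}. The group $PGL_2(q)$ has
a unique minimal normal subgroup, so it is not a non-trivial direct product.
Thus Section~\ref{acts} applies to it, and $q=p$ as above. For $p=11$ and $p=19$
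the only polytope has group $L_2(p)$. This leaves $q=5$ and
$G\cong[3,3,3]$, so the $4$-simplex is the only regular polytope of rank at
least $4$ whose group is of type $PGL_2(q)$.

\end{document}
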